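\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{geometry}
\usepackage{bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{coro}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bfseries Moving the Hypercube $mB^n$:\\[3pt]
A Short Proof of the Multiplicity Theorem}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Alon--F\"uredi theorem bounds the degree of a polynomial that vanishes on the whole Boolean cube apart from the origin. Sauermann and Wigderson found the sharp bound for zeros of higher multiplicity, and Huang, Wang and Wang extended it to $mB^n=\{0,1,\ldots,m\}^n$. We give a short, self-contained proof of the extended theorem by moving the points of $mB^n$ along curves and applying Lagrange interpolation to the moving grid. The only other ingredients are a Vandermonde determinant and the positivity of one power series. The argument treats both cases of the theorem at once, weakens its hypothesis on the dimension, and gives a lower bound in every dimension.

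\vskip 6pt
\noindent\textbf{Mathematics Subject Classification (2020):} 05B40 (primary); 05D40, 41A05, 52C17 (secondary)\\[5pt]
\textbf{Keywords:} Polynomial method; zeros of higher multiplicity; Lagrange interpolation; hyperplane coverings
\end{abstract}

\section{Introduction}

Many uses of the polynomial method, such as those based on the Combinatorial Nullstellensatz \cite{Alon}, turn information about zeros on a grid into information about degree. The model result, due to Alon and F\"uredi \cite{AF}, concerns the Boolean cube $B^n=\{0,1\}^n$.

\begin{Theorem}[Alon and F\"uredi, 1993]\label{thm:AF}
If $\bm 0$ is the only point of $B^n$ at which $P\in\mathbb R[x_1,\ldots,x_n]$ does not vanish, then $P$ has degree at least $n$.
\end{Theorem}

Versions with multiplicities were obtained by Ball and Serra \cite{BS} and by Clifton and Huang \cite{CH}. To state the sharp results, fix positive integers $m,n,k$ and put
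\[
mB^n=\{0,1,\ldots,m\}^n,\qquad D=mn+(m+1)(k-1).
\]
The \emph{multiplicity} of a nonzero polynomial $P$ at $\bm a$ is the least degree of a monomial occurring in $P(\bm x+\bm a)$. We say that $P\in\mathbb R[x_1,\ldots,x_n]$ has \emph{type $(k,l)$} if its multiplicity is at least $k$ at each point of $mB^n\setminus\{\bm 0\}$ and is exactly $l$ at $\bm 0$. Sauermann and Wigderson \cite{SW} proved the next theorem for $m=1$, assuming $n\ge 2k-3$ in part (ii). The general statement is the main result of Huang, Wang and Wang \cite{HWW}.

\begin{Theorem}[Huang, Wang and Wang, 2026]\label{thm:HWW}
Let $k\ge2$. The least degree of a polynomial of type $(k,l)$ is
\begin{itemize}
\item[\upshape(i)] $D$, if $l=k-1$;
\item[\upshape(ii)] $D-1$, if $0\le l\le k-2$ and $n\ge k-1$.
\end{itemize}
\end{Theorem}

The difficult part is the lower bound in (ii). Both \cite{SW} and \cite{HWW} pass to a space of reduced polynomials, compute its dimension, and show that taking the top homogeneous component is injective on it. Injectivity comes from an induction on $k$ and the evaluation of a coefficient in a power-sum expansion. In \cite{SW} this coefficient is a Catalan number up to sign, and short proofs of the underlying identities were given in \cite{Carde,EZ}. In \cite{HWW} it is computed through recurrences and Lagrange inversion. More recently, Menezes \cite{Menezes} solved the case $m=1$, $n\ge k-1$ over every field. That proof keeps the reduction and the dimension count, and replaces the symmetric functions by an explicit basis of the reduced space. Finding such a basis for general $m$ is left open there.

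In this paper we prove the lower bounds directly, with no reduced space, dimension count or symmetric functions, and without evaluating the coefficient. The proof gives somewhat more.

\begin{Theorem}\label{thm:main}
For $0\le l\le k-1$, every polynomial $P$ of type $(k,l)$ satisfies
\begin{equation*}
\deg P\ \ge\ D-\left\lceil\frac{k-1-l}{n}\right\rceil. \tag{1}\label{eq:main}
\end{equation*}
If $n\ge k-1-l$, then some polynomial of type $(k,l)$ attains this bound.
\end{Theorem}

The ceiling in \eqref{eq:main} is $0$ when $l=k-1$, and it is $1$ when $1\le k-1-l\le n$. Thus Theorem \ref{thm:main} contains all of Theorem \ref{thm:HWW}, and it relaxes the hypothesis $n\ge k-1$ to $n\ge k-1-l$. We do not claim that \eqref{eq:main} is sharp for smaller $n$.

Now let $f(mB^n,k)$ be the least number of hyperplanes, repetitions allowed, such that none contains $\bm 0$ and every other point of $mB^n$ lies on at least $k$ of them.

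\begin{coro}\label{cor:cover}
For $1\le c\le k$,
\begin{equation*}
D-\left\lceil\frac{k-1}{n}\right\rceil\ \le\ f(mB^n,k)\ \le\ cmn+m\sum_{v=1}^n\max\{k-cv,0\}. \tag{2}\label{eq:cover}
\end{equation*}
In particular, $f(mB^n,1)=mn$ and $f(mB^n,2)=mn+m$.
\end{coro}

This recovers the covering theorem of \cite{HWW}, and the upper bound is taken from that paper.

Our starting point is the weighted sum over a grid that appears in the coefficient formula of Schauz \cite{Schauz}, Laso\'n \cite{Lason}, and Karasev and Petrov \cite{KP}; see \cite{Karasev} for its interpretation as a sum of residues. This sum is known to give a quick proof of Theorem \ref{thm:AF}. We add two steps. First, we let the grid move with a parameter $t$. The sum becomes a polynomial in $t$, and this shows that the degree is at least $D$ whenever the order of vanishing along the path of the origin is exactly $k-1$. Second, we reach that order by multiplying $P$ by linear forms. In case (i) no form is needed, and in case (ii) one form suffices. This is why the two bounds differ by $1$.

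The paper is organized as follows. Section \ref{sec:cover} deduces Corollary \ref{cor:cover} from Theorem \ref{thm:main}. Section \ref{sec:degree} proves Theorem \ref{thm:main} from Lemma \ref{lem:move}, on the moving grid, and Lemma \ref{lem:pos}, on the signs of a power series. Section \ref{sec:pos} proves the latter lemma.

\section{Bounds for Hyperplane Coverings}\label{sec:cover}

This section contains the geometric application. It is not used in the proof of Theorem \ref{thm:main}.

\begin{proof}[\bf Proof of Corollary \ref{cor:cover}]
Multiplying the equations of the hyperplanes in a covering gives a polynomial of type $(k,0)$ whose degree is the size of the covering. Hence \eqref{eq:main} gives the lower bound.

For the upper bound we recall the construction in \cite[Section 2]{HWW}. Use $x_i=j$ exactly $c$ times for $1\le i\le n$ and $1\le j\le m$, and use $x_1+\cdots+x_n=u$ exactly $\max\{k-c\lceil u/m\rceil,0\}$ times for $1\le u\le mn$. The number of hyperplanes is the right side of \eqref{eq:cover}, and none contains $\bm0$. A point of $mB^n$ with $q\ge1$ nonzero coordinates has coordinate sum $u\le qm$, so it is covered at least $cq+k-c\lceil u/m\rceil\ge k$ times. For $k\le2$ and $c=1$, the two sides of \eqref{eq:cover} agree.
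\end{proof}

\section{The Moving Hypercube and Degree Bounds}\label{sec:degree}

We first set up the notation for Theorem \ref{thm:main}. Put
\[
h_r(x)=\prod_{j=1}^r\Bigl(1-\frac xj\Bigr)\quad(0\le r\le m),\qquad g(x)=x\,h_m(x).
\]
Write each $\bm e\in\mathbb Z_{\ge0}^n$ as $e_i=(m+1)q_i+r_i$ with $0\le r_i\le m$, let $|\cdot|$ denote the sum of the entries of a vector, and define
\[
N_{\bm e}(\bm x)=\prod_{i=1}^n g(x_i)^{q_i}h_{r_i}(x_i).
\]
This is a nonzero multiple of $x_1^{e_1}\cdots x_n^{e_n}$ plus terms of lower degree. Hence, for every $d$, the $N_{\bm e}$ with $|\bm e|\le d$ form a basis of the polynomials of degree at most $d$. Bases of this kind are also used in \cite{HWW,Menezes}.

The roots $0,1,\ldots,m$ of $g$ are simple. By the inverse function theorem, there are analytic functions $\xi_0,\ldots,\xi_m$, defined near $t=0$, such that
\[
g(\xi_j(t))=t,\qquad \xi_j(0)=j.
\]
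For small $t$, their values are the $m+1$ distinct roots of $g(x)-t$. Given $\bm y\in\mathbb R^n$, we move each point $\bm a\in mB^n$ along the curve
\[
\gamma_{\bm a}(t)=\bigl(\xi_{a_1}(y_1t),\ldots,\xi_{a_n}(y_nt)\bigr).
\]

\begin{Lemma}\label{lem:move}
Let $Q\in\mathbb R[x_1,\ldots,x_n]$ have multiplicity at least $k$ at each point of $mB^n\setminus\{\bm0\}$. Suppose that, for some $\bm y$, the function $Q(\gamma_{\bm0}(t))$ has order exactly $k-1$ at $t=0$. Then $\deg Q\ge D$.
\end{Lemma}

\begin{proof}
For any polynomial $R$ and small $t$, set
\[
S_R(t)=\sum_{\bm a\in mB^n}\frac{R(\gamma_{\bm a}(t))}{\prod_{i=1}^n g'(\xi_{a_i}(y_it))}.
\]
The denominators are nonzero at $t=0$. Since $\gamma_{\bm a}(t)=\bm a+O(t)$, each term of $S_Q$ with $\bm a\ne\bm0$ is $O(t^k)$, while the term with $\bm a=\bm0$ has order exactly $k-1$. So the coefficient of $t^{k-1}$ in $S_Q$ is nonzero.

We now compute $S_R$ on the basis. For $0\le r\le m$, Lagrange interpolation at the nodes $\xi_j=\xi_j(t)$ gives
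\[
h_r(x)=\sum_{j=0}^m\frac{h_r(\xi_j)}{g'(\xi_j)}\cdot\frac{g(x)-t}{x-\xi_j}.
\]
Compare the coefficients of $x^m$. As $g$ and $h_m$ have the same leading coefficient, we find that $\sum_j h_r(\xi_j)/g'(\xi_j)$ equals $1$ if $r=m$ and $0$ if $r<m$. The sum $S_{N_{\bm e}}$ factors over the coordinates, and $g(\xi_j(y_it))=y_it$. Therefore
\[
S_{N_{\bm e}}(t)=
\begin{cases}
y_1^{q_1}\cdots y_n^{q_n}\,t^{|\bm q|}&\text{if }r_1=\cdots=r_n=m,\\
0&\text{otherwise.}
\end{cases}
\]
Thus $t^{k-1}$ can occur in $S_{N_{\bm e}}$ only if $|\bm e|=(m+1)(k-1)+mn=D$. By linearity, the expansion of $Q$ involves some $N_{\bm e}$ with $|\bm e|=D$, and so $\deg Q\ge D$.
\end{proof}

To apply Lemma \ref{lem:move} we need one fact about $\xi_0$, which is proved in Section \ref{sec:pos}.

\begin{Lemma}\label{lem:pos}
Write $\xi_0(t)=\sum_{s\ge1}c_st^s$. Then $c_1=1$, and $c_s>0$ for all $s\ge1$.
\end{Lemma}

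\begin{proof}[\bf Proof of Theorem \ref{thm:main}: the lower bound]
Let $P_l\ne0$ be the homogeneous component of $P$ of degree $l$. Choose $\bm y$ with distinct nonzero coordinates and with $P_l(\bm y)\ne0$. Since $\gamma_{\bm0}(t)=t\bm y+O(t^2)$, we have
\[
P(\gamma_{\bm0}(t))=P_l(\bm y)\,t^l+O(t^{l+1}).
\]
For a linear form $L=\lambda_1x_1+\cdots+\lambda_nx_n$,
\[
L(\gamma_{\bm0}(t))=\sum_{s\ge1}c_s\,(\lambda_1y_1^s+\cdots+\lambda_ny_n^s)\,t^s.
\]
The Vandermonde matrix $(y_i^s)_{1\le i,s\le n}$ is invertible, and every $c_s$ is nonzero. So for each $s\in\{1,\ldots,n\}$ there is a linear form $L_s$ with
\[
L_s(\gamma_{\bm0}(t))=t^s+O(t^{n+1}).
\]
Put $p=\lceil(k-1-l)/n\rceil$ and write $k-1-l=s_1+\cdots+s_p$ with $1\le s_i\le n$; the sum is empty if $l=k-1$. Then $Q=PL_{s_1}\cdots L_{s_p}$ has order exactly $k-1$ along $\gamma_{\bm0}$. Being a multiple of $P$, it has multiplicity at least $k$ on $mB^n\setminus\{\bm0\}$. Lemma \ref{lem:move} gives $\deg P+p=\deg Q\ge D$.
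\end{proof}

For sharpness we use the examples of \cite{SW,HWW}. The basis $N_{\bm e}$ lets us carry out their degree reduction in a single step.

\begin{proof}[\bf Proof of Theorem \ref{thm:main}: sharpness]
The polynomial $\prod_i g(x_i)^{q_i}$ has multiplicity at least $|\bm q|$ at every point of $mB^n$, and $\prod_i h_m(x_i)$ vanishes at every point of $mB^n$ except $\bm0$. In particular, $g(x_1)^{k-1}\prod_i h_m(x_i)$ has type $(k,k-1)$ and degree $D$. This settles the case $l=k-1$.

Let $l\le k-2$. Expand $x_1^l\prod_i h_m(x_i)^k$, which has type $(k,l)$, in the basis $N_{\bm e}$, and delete all terms with $|\bm e|\ge D$. Since $|\bm r|\le mn$, a deleted term has either $|\bm q|\ge k$, or $|\bm q|=k-1$ and $r_1=\cdots=r_n=m$. In both cases its multiplicity is at least $k$ on $mB^n\setminus\{\bm0\}$ and at least $k-1>l$ at $\bm0$. What remains therefore still has type $(k,l)$, and its degree is at most $D-1$. For $n\ge k-1-l$, this matches \eqref{eq:main}.
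\end{proof}

\section{Coefficient Positivity}\label{sec:pos}

It remains to prove Lemma \ref{lem:pos}. We write $[t^s]F$ for the coefficient of $t^s$ in a power series $F$.

\begin{proof}[\bf Proof of Lemma \ref{lem:pos}]
The equation $g(\xi_0)=t$ can be rewritten as
\[
\xi_0=t\prod_{j=1}^m\Bigl(1-\frac{\xi_0}{j}\Bigr)^{-1}
=t\,(1+u_1\xi_0+u_2\xi_0^2+\cdots).
\]
Here every $u_i$ is positive, because each factor is a geometric series with positive coefficients. Hence $c_1=1$ and $c_{s+1}=\sum_{i=1}^s u_i\,[t^s]\xi_0^i$ for $s\ge1$. For $1\le i\le s$, the coefficient $[t^s]\xi_0^i$ is a nonempty sum of products of $c_1,\ldots,c_s$. The lemma follows by induction on $s$.
\end{proof}

\begin{remark}
The numbers $c_s$ are those that govern the earlier proofs. For $m=1$ they are the Catalan numbers found in \cite{SW}, and Menezes \cite{Menezes} builds the explicit basis from the series $\xi_0$. For general $m$, the series $-\xi_0(-z)$ appears at the end of the computation in \cite[Section 7]{HWW}, and the coefficient $Y_{m,k}$ evaluated there equals $\pm(m!)^{(n-1)(k-1)}c_{k-1}$. In our proof the series is present from the start, as the path of the origin.
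\end{remark}

\end{document}
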